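\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}
\title{\textbf{Boundary analyticity for degenerate and singular Monge-Amp\`ere equations with an arbitrary real exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real $q$ we determine the structure of the convex solutions of
\[
\det D^2u=\Lambda(-u)^q\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
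\]
near an analytic boundary point of positive curvature. If $q\ne-1$, then $u$ is a power of the boundary distance $d$ times an analytic function of $x$ and of one more variable, $d^\gamma$ or $d^\gamma\log d$. If $q=-1$, the boundary expansion diverges, but it is Borel summable to the solution. On analytic convex domains the curvature condition is necessary whenever $q$ is not an odd positive integer. For $n=2$ and $q=1$ it is not necessary.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain. We are concerned with the boundary behavior of solutions of
\begin{equation}\label{MA}
\begin{cases}
\det D^2u=\Lambda(-u)^q&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Lambda>0$ and $q\in\R$. A solution means a convex Aleksandrov solution $u\in C(\bar\Omega)$ with $u<0$ in $\Omega$. By Caffarelli's interior theory (see \cite{Fi}) and elliptic regularity, $u$ is analytic in $\Omega$ and $D^2u>0$ there.

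The case $q=n$ is the eigenvalue problem solved by Lions \cite{Li}. Other positive exponents were treated by Tso \cite{Ts}, and general convex domains by Le \cite{Le}. For $q<0$ existence goes back to Cheng and Yau \cite{CY}. The value $q=-n-2$ describes hyperbolic affine spheres.

For $q>0$ the equation degenerates on $\partial\Omega$. On smooth uniformly convex domains, Hong, Huang and Wang \cite{HHW} showed that planar eigenfunctions are smooth up to the boundary. In all dimensions Savin \cite{S2} proved boundary $C^2$ estimates, and Le and Savin \cite{LS1} obtained $C^{2,\alpha}$ estimates and the smoothness of eigenfunctions. Huang and L\"u \cite{HL} then proved that $u\in C^\omega(\bar\Omega)$ if $\Omega$ is analytic and uniformly convex and $q$ is a positive integer. This is the theorem that we improve.

For $q<0$ the equation is singular, and the following is known on smooth uniformly convex domains. If $-1<q<0$, Le and Savin \cite{LS2}, building on \cite{SZ}, proved global $C^{1,\alpha}$ and $W^{2,p}$ estimates. If $q<-1$, the growth rate of $u$ was found by Lazer and McKenna \cite{LM}. For $q=-n-2$ the graph of $u$ is $C^{n+2,\alpha}$ \cite{JW}. When $n$ is even it is smooth \cite{JWZ}, and Jian and Wang \cite{JWa} proved that it is analytic if the boundary is. Asymptotic expansions for related singular equations are given in \cite{JLW}.

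Our first result covers all real exponents and needs assumptions on $\partial\Omega$ only near one point. Let $d$ be the distance to $\partial\Omega$ and $K$ the Gauss curvature of $\partial\Omega$. Put
\[
N=n+1,\qquad
\beta=\begin{cases}1,&q\ge-1,\\ \frac{n+1}{n-q},&q<-1,\end{cases}
\qquad \gamma=\beta|q+1|.
\]
Let $\mathbb D_\delta=\{\mu\in\mathbb C:\operatorname{Re}(1/\mu)>1/\delta\}$. This is the open disc with diameter $(0,\delta)$.

\begin{theorem}\label{T1}
Let $q\in\R$ and let $u$ solve \eqref{MA}. Suppose that $\partial\Omega$ is analytic near $x_0$ and that $K(x_0)>0$. Then $u$ has the following form near $x_0$, with $F(x_0,0)>0$.
\begin{itemize}
\item[(i)] If $q>-1$, or if $q<-1$ and $\gamma\notin\Z$, then
\[u=-d^\beta F(x,d^\gamma),\]
where $F$ is real analytic near $(x_0,0)$.
\item[(ii)] If $q<-1$ and $\gamma\in\Z$, that is $\gamma\in\{1,\dots,n\}$, then
\[u=-d^\beta F(x,d^\gamma\log d),\]
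where $F$ is real analytic near $(x_0,0)$.
\item[(iii)] If $q=-1$, define $\mu>0$ by $d=\mu^{1/N}e^{-1/\mu}$, so that $\mu\sim1/|\log d|$. Then
\[u=-d\,\mu^{-1/N}F(x,\mu).\]
Here $F$ is holomorphic on the product of a complex neighborhood of $x_0$ and some $\mathbb D_\delta$, and $|\partial_\mu^kF|\le C^{k+1}(k!)^2$ there for all $k$. The Taylor series of $F(x_0,\cdot)$ at $\mu=0$ has radius of convergence zero.
\end{itemize}
\end{theorem}

By the Nevanlinna--Sokal theorem \cite{So}, the bounds in (iii) imply that $F(x,\cdot)$ is the Borel sum of its Taylor series. For $q\in\Z^+$, part (i) is a local version of the theorem of \cite{HL}. For $q=-n-2$ and even $n$ it gives the theorem of \cite{JWa}. For non-integer $q>-1$ the coefficient of $d^{q+2}$ does not vanish, by \eqref{coef}, so $q+2$ is the exact H\"older exponent of $u$.

We next ask whether the curvature condition is needed.

\begin{theorem}\label{T2}
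Suppose that $q$ is not an odd positive integer, and that near $x_0$ the boundary is analytic and contains no line segment. If a solution of \eqref{MA} has the form given in Theorem \ref{T1} near $x_0$, then $K(x_0)>0$.
\end{theorem}

\begin{corollary}\label{C1}
Suppose that $q$ is not an odd positive integer. A solution of \eqref{MA} belongs to $C^\omega(\bar\Omega)$ if and only if $q\in\{0,2,4,\dots\}$ and $\Omega$ is analytic and uniformly convex.
\end{corollary}

For odd $q$ the curvature condition still cannot be omitted from Theorem \ref{T1}, but the converse may fail.

\begin{theorem}\label{T3}
(a) Let $q\in\Z^+$ and let $k>q+3$ be even. No solution of \eqref{MA} in $\{x_1^k+x_2^2+\dots+x_n^2<1\}$ is analytic at $-e_n$.

(b) Let $n=2$ and $q=1$. There is an analytic bounded convex domain whose curvature vanishes at two points and on which \eqref{MA} has a solution in $C^\omega(\bar\Omega)$.
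\end{theorem}

We do not decide whether Theorem \ref{T2} holds for the other pairs $(n,q)$ with $q$ odd and positive.

\begin{remark}
The hodograph and partial Legendre transformations are used as in \cite{LS1,HL}. The plan of proving tangential analyticity first and then solving a singular Cauchy problem follows Han and Jiang \cite{HJ}; see \cite{BG} for such Cauchy problems. Tangential analyticity comes from the parameter trick of \cite{An,EPS}. All exponents can be treated together because a suitable normal variable leads to the operator \eqref{L}, whose estimates do not depend on its degenerate coefficient.
\end{remark}

Section 2 contains the estimates for this operator. Section 3 proves tangential analyticity, and Section 4 completes the proof of Theorem \ref{T1}. The remaining results are proved in Section 5. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $\Pi_R$ for the polydisc of radius $R$ about $0\in\mathbb C^{n-1}$.

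\section{Estimates for a model equation}
Let $a$ be a positive continuous function on $(0,1]$, with no condition as $s\to0$. Consider
\begin{equation}\label{L}
\cL=\Delta_z+A,\qquad A=a(s)\partial_s^2-N\partial_s .
\end{equation}
Let $\cE$ be the space of bounded continuous complex functions on $(0,1]$ with the supremum norm. Let
\[
\mathcal D=\{\chi\in C^2((0,1]):\ \chi',\,a\chi''\in\cE,\ \chi(0+)=0,\ \chi'(1)=0\},
\]
with norm $\|\chi'\|+\|a\chi''\|$. For $\mathbb T=(\R/2\pi\Z)^{n-1}$ and $0<\alpha<1$ set
\[
\cX_\alpha=C^{2,\alpha}(\mathbb T;\cE)\cap C^\alpha(\mathbb T;\mathcal D),\qquad \cY_\alpha=C^\alpha(\mathbb T;\cE).
\]

\begin{lemma}\label{lin}
The map $\cL:\cX_\alpha\to\cY_\alpha$ is an isomorphism, and $\|\cL^{-1}\|\le C(n,\alpha)$.
\end{lemma}
\begin{proof}
For $g\in\cE$, the unique solution in $\mathcal D$ of $-A\chi=g$ is given by
\[
\chi'(s)=\int_s^1\frac{g(\sigma)}{a(\sigma)}\exp\Big(-N\int_s^\sigma\frac1a\Big)d\sigma .
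\]
Thus $N\|\chi'\|\le\|g\|$, $\|a\chi''\|\le2\|g\|$, and $A^{-1}$ is compact on $\cE$. At a positive maximum of a real $\chi\in\mathcal D$ we have $A\chi\le0$, even if it occurs at $s=1$. Applying this to $\operatorname{Re}(e^{i\theta}\chi)$ gives $\lambda\|\chi\|\le\|(\lambda-A)\chi\|$ for $\lambda>0$. By the Fredholm alternative, $R(\lambda)=(\lambda-A)^{-1}$ exists and has norm at most $1/\lambda$ on $\cE$. Since $R^{(j)}=(-1)^jj!R^{j+1}$,
\begin{equation}\label{mik}
\|D_\xi^jR(|\xi|^2)\|\le C_j|\xi|^{-2-j}.
\end{equation}

The rest is the usual multiplier argument (cf.\ \cite{Am}). Take a Littlewood--Paley decomposition $g=\hat g(0)+\sum_{j\ge0}g_j$ of $g\in\cY_\alpha$, with $\sup\|g_j\|\le C2^{-j\alpha}\|g\|_{\cY_\alpha}$. Let $\chi_j$ have Fourier coefficients $-R(|k|^2)\hat g_j(k)$. By \eqref{mik}, $\chi_j$ is the convolution of $g_j$ with an operator-valued kernel of $L^1$ norm at most $C4^{-j}$. By Bernstein's inequalities, $\chi=A^{-1}\hat g(0)+\sum\chi_j$ has norm at most $C\|g\|_{\cY_\alpha}$ in $C^{2,\alpha}(\mathbb T;\cE)$. Summing $A\chi_j=g_j-\Delta\chi_j$ gives $\chi=A^{-1}(g-\Delta\chi)$, which yields the bound in $C^\alpha(\mathbb T;\mathcal D)$. Injectivity follows by taking Fourier coefficients.
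\end{proof}

Write $J\varphi=(D_z^2\varphi,\varphi_s)$. Let $Q$ be a real polynomial with $Q(0)=0$ and $DQ(0)=0$.

\begin{lemma}\label{tan}
Let $\varphi$ be a real continuous function on $B_r\times[0,T]$, analytic for $s>0$, with $\varphi(\cdot,0)$ analytic. Suppose that
\[
\cL\varphi=Q(J\varphi)\ \text{ for }s>0,\qquad J\varphi\to0\ \text{ as }(z,s)\to0 .
\]
Then, for some $R,T'>0$, the functions $\varphi$, $\varphi_s$, $a\varphi_{ss}$ extend to bounded holomorphic maps from $\Pi_R$ to the bounded continuous functions on $(0,T']$.
\end{lemma}
\begin{proof}
The rescaling $r^{-2}\varphi(rz,r^2s)$ changes only the coefficient $a$ in the equation. We may therefore assume $|J\varphi|\le\eps$ on $B_3\times(0,1]$, with $\eps$ small depending on $n$ and $Q$. Set $\varphi^\circ=\varphi(z,0)+s\varphi_s(z,1)$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and regard $B_3$ as a subset of $\mathbb T$.

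\emph{Step 1. H\"older continuity.} The function $\chi_0=\eta(\varphi-\varphi^\circ)$ satisfies
\[J\chi_0=\eta J\varphi+f_1,\qquad \cL\chi_0=\eta\cL\varphi+f_2.\]
Here $f_1,f_2$ involve only $\varphi$, $D_z\varphi$ and smooth functions, so they lie in $\cY_{1/2}$. Let $Q_\eps$ be $Q$ multiplied by a standard cut-off equal to $1$ on $\{|Z|\le\eps\}$ and supported in $\{|Z|\le2\eps\}$. Put $G(\eta,Z)=\eta Q_\eps(Z/\eta)$ and $G(0,Z)=0$. Then $G$ is bounded, its Lipschitz constant is at most $C\eps$, and $\chi_0$ solves
\begin{equation}\label{cut}
\cL\chi=G(\eta,J\chi-f_1)+f_2 .
\end{equation}

By Lemma \ref{lin}, the map $g\mapsto G(\eta,J\cL^{-1}g-f_1)+f_2$ preserves a large closed ball of real functions in $\cY_{1/2}$. For $g$ in this ball and $\chi=\cL^{-1}g$, the functions $J\chi$ are equicontinuous on compact subsets of $\mathbb T\times(0,1]$. Indeed, they are uniformly H\"older in $z$, the function $a\chi_{ss}$ is bounded, and $D_z^2\chi$ is H\"older in $s$ by interpolation with the bound on $\chi_s$. So the map has relatively compact image for locally uniform convergence. It is continuous in this topology by the uniqueness in Lemma \ref{lin}. The Schauder--Tychonoff theorem gives a solution $\chi_1\in\cX_{1/2}$ of \eqref{cut}.

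The difference $\zeta=\chi_1-\chi_0$ satisfies
\[
(\delta_{ij}+O(\eps))\zeta_{ij}+a\zeta_{ss}-(N+O(\eps))\zeta_s=0,\qquad \zeta|_{s=0}=0,\quad\zeta_s|_{s=1}=0 .
\]
For $\delta>0$, the functions $\pm\zeta-\delta s$ cannot attain their maximum where $s>0$. Hence $\zeta=0$ and $\chi_0\in\cX_{1/2}$.

\emph{Step 2. Analyticity.} Rescale again, and redefine $\varphi^\circ$ accordingly. We may then assume that the regularity from Step 1 holds on $B_3$ and that $\|J\varphi\|_{C^{1/4}(B_3;\cE)}\le\eps$. For small $\tau\in\R^{n-1}$ put
\[
\Phi_\tau(z)=z+\eta(z)\tau,\qquad h^\tau=\varphi^\circ\circ\Phi_\tau-\varphi^\circ,\qquad \chi^\tau=\varphi\circ\Phi_\tau-\varphi-h^\tau .
\]
The functions $\chi^\tau$ are bounded in $\cX_{1/2}$ and tend to $0$ in $\cX_{1/4}$ as $\tau\to0$. Define the differential operator $D^2_\tau$ by $(D_z^2f)\circ\Phi_\tau=D_\tau^2(f\circ\Phi_\tau)$. Its coefficients extend holomorphically to small complex $\tau$. So does $h^\tau$, since $\varphi^\circ$ is analytic. Take $\tilde\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and set
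\begin{align*}
\mathcal N_\tau(f)&=Q(D_\tau^2f,f_s)+\Delta f-\operatorname{tr}D_\tau^2f,\\
\mathcal F(\tau,\chi)&=\cL(\chi+h^\tau)-\tilde\eta\big[\mathcal N_\tau(\varphi+h^\tau+\chi)-\mathcal N_0(\varphi)\big].
\end{align*}
Then $\mathcal F$ is holomorphic near $0\in\mathbb C^{n-1}\times\cX_{1/4}$ with values in $\cY_{1/4}$, and $\mathcal F(\tau,\chi^\tau)=0$ for real $\tau$. By Lemma \ref{lin}, $D_\chi\mathcal F(0,0)=\cL-\tilde\eta\,DQ(J\varphi)J$ is invertible. The implicit function theorem extends $\tau\mapsto\chi^\tau$ holomorphically. The lemma follows from $\varphi(\tau,\cdot)=(\varphi+h^\tau+\chi^\tau)(0,\cdot)$.
\end{proof}

\section{Tangential analyticity of the solutions}
Assume the hypotheses of Theorem \ref{T1}. After an affine change of variables, $x_0=0$, $\Lambda=1$, and $\Omega=\{x_n>\phi(x')\}$ near $0$, where $\phi=\frac12|x'|^2+O(|x'|^3)$ is analytic. We keep the letter $d$ for the original distance. It equals $x_n-\phi(x')$ times a positive analytic function.

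For small $\delta$ and $(y,t)\in B_{2\delta}\times[0,\delta]$, the hodograph transform is
\[v(y,t)=\min\{x_n:\ (y,x_n)\in\bar\Omega,\ u(y,x_n)\le-t\}.\]
It is convex and continuous, and $v(\cdot,0)=\phi$. For $t>0$ it is analytic, $v_t>0$, and
\begin{equation}\label{v}
\det D^2v=t^qv_t^{n+2},
\end{equation}
because the graphs of $u$ and $v$ are congruent and so have the same Gauss curvature. By convexity, $D_yv\to D\phi$ locally uniformly as $t\to0$. Hence the partial Legendre transform
\[z=D_yv,\qquad w(z,t)=y\cdot z-v\]
is defined on some $B_r\times[0,T]$. It satisfies $w_t=-v_t$, $D_z^2w=(D_y^2v)^{-1}$ and $w_{tt}=-\det D^2v\,\det D_z^2w$. With $\psi=v_t^{-N}$, equation \eqref{v} becomes
\begin{equation}\label{sys}
w_t=-\psi^{-1/N},\qquad \psi_t=-Nt^q\det D_z^2w,\qquad w(\cdot,0)=\phi^*,
\end{equation}
where $\phi^*$ is the Legendre transform of $\phi$.

\begin{lemma}\label{lip}
Let $\rho=v-\phi$ and $\Psi_1(t)=1+\int_t^1\tau^qd\tau$. Near the origin,
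\[|D_y\rho|\le C\rho,\qquad \rho/t\asymp v_t\asymp\Psi_1(t)^{-1/N}.\]
\end{lemma}
\begin{proof}
We adapt the barrier argument for mixed derivatives in \cite{CNS}. Let $\mathcal M=v^{ij}\partial_{ij}-(n+2)v_t^{-1}\partial_t$, where $(v^{ij})=(D^2v)^{-1}$. Then $\mathcal Mv=-2$ and $\mathcal Mv_{y_k}=0$. For $y_0\in B_{\delta/2}$ put
\begin{align*}
b&=v-\phi(y_0)-D\phi(y_0)\cdot(y-y_0)\ \ge\ \rho+\tfrac14|y-y_0|^2,\\
\zeta&=v_{y_k}-\phi_k(y_0)-D\phi_k(y_0)\cdot(y-y_0).
\end{align*}
We have $|\zeta|\le Cb$ on the boundary of $B_\delta\times(0,\delta)$, and $\mathcal M(Cb\pm\zeta)<0$ inside. So $|\zeta|\le Cb$ throughout. Taking $y=y_0$ gives the first estimate.

Consequently $\rho(y,t)\asymp\rho(0,t)$, and convexity in $t$ gives
\[c\rho(0,t)/t\le v_t(y,t)\le C\rho(0,2t)/t.\]
Also $\int_{B_r}\det D_z^2w\,dz=|D_zw(B_r,t)|\asymp1$. Integrating \eqref{sys} therefore gives $\int_{B_r}\psi(z,t)\,dz\asymp\Psi_1(t)$. Since $\Psi_1(2t)\asymp\Psi_1(t)$, the remaining estimates follow.
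\end{proof}

\begin{lemma}\label{hess}
$D_y^2v\to I$ as $(y,t)\to0$.
\end{lemma}
\begin{proof}
\emph{Case 1: $q\ge0$.} It suffices to show that $u$ is $C^2$ up to the boundary near $0$. By Lemma \ref{lip}, $|u|\asymp d$. So at boundary points near $0$, the boundary values of $u$ separate quadratically from its tangent plane, with uniform constants. If $q=0$, then \cite[Theorem 1.1 and Section 7]{S1} gives a uniform pointwise $C^{2,\alpha}$ estimate at such points. Together with the interior estimates this proves the claim.

If $q>0$, we use the following consequence of \cite[Theorem 2.6]{S2}. \emph{Let $U\in C(\bar\Omega)$ be convex, with $U(0)=0$ and $DU(0)=0$. Let $\partial\Omega$ and $U|_{\partial\Omega}$ be $C^2$ near $0$, and let $U|_{\partial\Omega}$ be positive away from $0$ with positive definite Hessian at $0$. Suppose that $\det D^2U$ is bounded and equals $g\operatorname{dist}(\cdot,\partial\Omega)^q$ near $0$, with $g$ H\"older continuous and $g(0)>0$. Then $U$ is $C^2$ up to the boundary near $0$.}

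To apply it to $u$ minus its tangent plane, it is enough to show that $h=\rho/t$ is H\"older in $(y,t)$, since $t=-u$ is Lipschitz in $x$ near $0$. The function $h\asymp1$ is nondecreasing in $t$ and uniformly Lipschitz in $y$, and
\begin{equation}\label{h}
h(y,t)\le v_t(y,t)\le2h(y,2t)-h(y,t).
\end{equation}
By Lemma \ref{lip}, $|y(z,t)-y(z,0)|\le Ct$. By \eqref{sys}, $\int_{B_r}(\psi(z,0+)-\psi(z,t))\,dz\le Ct$. With \eqref{h} these give $\int(h(y,t)-h(y,0+))\,dy\le Ct$ over a fixed ball. The integrand is nonnegative and Lipschitz, hence at most $Ct^{1/n}$. Then \eqref{h} gives $0\le h_t=(v_t-h)/t\le Ct^{1/n-1}$, as required.

\emph{Case 2: $q<0$.} Let $(y_k,t_k)\to0$ and let $\ell_k$ be the tangent plane of $v$ at $(y_k,t_k)$. On $\mathcal K=\bar B_1\times[\frac12,\frac32]$ set
\[
V_k(y,t)=r_k^{-2}(v-\ell_k)(y_k+r_ky,t_kt),\qquad r_k^2=t_k^{q+2}\Psi_1(t_k)^{-(n+2)/N}\to0 .
\]
By \eqref{v} and Lemma \ref{lip},
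\begin{equation}\label{Vk}
\det D^2V_k=t^q(c_k+\kappa_k\partial_tV_k)^{n+2}\asymp1,\qquad c_k\asymp1,\quad \kappa_k=\frac{t_k^{q+1}}{\Psi_1(t_k)}\le C .
\end{equation}
On the corresponding region $|D_y\rho|^2/r_k^2\le Ct_k^{-q}\Psi_1(t_k)^{n/N}$, which tends to $0$ for every $q<0$. Hence, uniformly on $\mathcal K$,
\[V_k=\tfrac12|y|^2+b_k(t)+o(1),\qquad b_k=V_k(0,\cdot)\ge0,\quad b_k(1)=0 .\]

Suppose $|p|\le\frac14$ and $1\le\pm\sigma\le2b_k(1\pm\frac12)-1$. For large $k$, the function $V_k-p\cdot y-\sigma(t-1)$ attains its minimum over $\mathcal K$ in the interior. The gradient image has bounded measure by \eqref{Vk}, so the $b_k$ are uniformly bounded. A subsequence of $V_k$ thus converges locally uniformly in the interior to $\frac12|y|^2+b(t)$, and $b''\ge c>0$ by \eqref{Vk}.

Therefore the sections of $V_k$ at $(0,1)$ of a small fixed height contain a fixed ball and stay inside $\mathcal K$. Caffarelli's interior $C^{1,\alpha}$ estimate makes the right side of \eqref{Vk} uniformly H\"older near $(0,1)$. His $C^{2,\alpha}$ estimate then gives $D_y^2v(y_k,t_k)=D_y^2V_k(0,1)\to I$.
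\end{proof}

If $q>-1$, Lemma \ref{hess} and \eqref{sys} show that $\psi$ is continuous up to $t=0$ near the origin. Define
\[
\Psi(t)=\begin{cases}\psi(0,0)-\frac N{q+1}t^{q+1},&q>-1,\\ N\log(1/t),&q=-1,\\ \frac N{|q+1|}t^{q+1},&q<-1.\end{cases}
\]
Then $\Psi'=-Nt^q$, and $\psi/\Psi\to1$ as $(z,t)\to0$. For $q\le-1$ this follows from $\psi_t/\Psi'\to1$ and $\Psi\to\infty$.

\begin{lemma}\label{hol}
For some $R,T>0$, the pair $(w,\psi)$ extends to a solution of \eqref{sys} on $\Pi_R\times(0,T]$ that is holomorphic in $z$ and satisfies
\begin{equation}\label{class}
|D_z^2w|\le C,\qquad|\psi/\Psi-1|\le\tfrac12 .
\end{equation}
\end{lemma}
\begin{proof}
In the variable $s=\int_0^t\Psi^{-1/N}$, system \eqref{sys} reads
\[a\,w_{ss}+w_s+(-w_s)^{N+1}\det D_z^2w=0,\qquad a=t^{-q}\Psi^{n/N}.\]
So $\varphi=w-\frac12|z|^2+s$ satisfies $\cL\varphi=Q(J\varphi)$, where
\[Q(M,p)=1+\operatorname{tr}M-(N+1)p-(1-p)^{N+1}\det(I+M).\]
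Both $D_z^2\varphi$ and $\varphi_s=1-(\psi/\Psi)^{-1/N}$ tend to $0$ at the origin. Apply Lemma \ref{tan}, and then decrease $R$ and $T$.
\end{proof}

\section{Expansions of the solutions}
We construct a family of series solutions of \eqref{sys} and show that it contains $(w,\psi)$. Put
\[
w=\phi^*-XW,\qquad P=(X/t)^N\psi,\qquad S=\det(D^2\phi^*-XD_z^2W),\qquad\Theta=\beta t\partial_t,
\]
with $X=X(t)$ as in the table below. Then \eqref{sys} consists of
\begin{equation}\label{W}
\Theta(XW)=\beta XP^{-1/N}
\end{equation}
and the equation in the last column.
\[
\begin{array}{ll|l|l|l}
&\text{case}&X&\text{second variable}&\text{equation for }P\\ \hline
\mathrm A&q>-1&t&Y=X^\gamma&\Theta P=-NYS\\
\mathrm B&q<-1,\ \gamma\notin\Z&t^{1/\beta}&Y=X^\gamma&(\Theta-\gamma)P=-\beta NS\\
\mathrm C&q<-1,\ \gamma\in\Z&t^{1/\beta}&L=\log X&(\Theta-\gamma)P=-\beta NS\\
\mathrm D&q=-1&t\lambda^{1/N}&\lambda=1/\log(1/t)&(\Theta-\lambda)P=-N\lambda S
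\end{array}
\]
In case C we also put $Y=X^\gamma L$. For case D, let $\cG_\delta$ be the Banach algebra of holomorphic functions on $\mathbb D_\delta$ with
\[\|f\|_\delta=\sum_{j\ge0}\delta^j(j!)^{-2}\sup|f^{(j)}|<\infty.\]
Its elements are smooth up to $0$, and
\begin{equation}\label{shrink}
\|f-f(0)\|_{\delta'}\le2(\delta'/\delta)\|f\|_\delta\qquad(\delta'<\delta).
\end{equation}

\begin{lemma}\label{series}
Let $c(z)$ be real analytic near $0$, with $c(0)=\Psi(0)$ in case A. One can associate to $c$ a solution $(w^c,\psi^c)$ of \eqref{sys} near the origin with these properties.
\begin{itemize}
\item[(a)] In cases A, B, C, the functions $W,P$ are holomorphic in $(z,X,Y)$ near $0$. In case D they are holomorphic in $(z,X)$ near $0$ with values in some $\cG_\delta$.
\item[(b)] $W(0)>0$, and $\psi^c/\Psi\to1$ as $(z,t)\to0$.
\item[(c)] $\psi^c-\psi^{\tilde c}\to c-\tilde c$ as $t\to0$, uniformly for complex $z$ near $0$.
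\end{itemize}
\end{lemma}
\begin{proof}
We look for $W=\sum W_kX^k$ and $P=\sum P_kX^k$. The coefficients will be holomorphic on $\Pi_R$, $R\le1$, with values in a Banach algebra $\cA$ of functions of the second variable. Define $\Theta_k$ by $\Theta(X^kf)=X^k\Theta_kf$. Let $\Theta_k'$ be $\Theta_k$, $\Theta_k-\gamma$ or $\Theta_k-\lambda$, as in the equation for $P$.

\emph{Step 1. For $k\ge1$, the operators $\Theta_k,\Theta_k'$ have right inverses of norm at most $C/k$, except for $\Theta'_\gamma$ in case C.}

In cases A and B, let $\cA$ consist of the series $\sum f_jY^j$ with norm $\sum|f_j|\delta^j$. Since $\Theta_kY^j=(k+j\gamma)Y^j$, the claim is clear.

In case C, use the series $\sum f_jL^j$ with norm $\sum|f_j|4^j$. We require the coefficient of $X^k$ to lie in the space $\cA_k$ of polynomials of degree at most $k/\gamma$. Note that $\cA_k\cA_l\subset\cA_{k+l}$ and $\Theta_k=k+\partial_L$. On $\cA_k$ we have $\|\partial_L\|\le k/(4\gamma)$, while $|k-\gamma|\ge k/(2\gamma)$ for $k\ne\gamma$. Neumann series give the inverses, and these do not raise the degree.

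In case D, take $\cA=\cG_\delta$. Here $\Theta_k=k+\lambda^2\partial_\lambda+k\lambda/N$. The flow $\lambda_\sigma=\lambda/(1+\sigma\lambda)$, $\sigma\ge0$, preserves $\mathbb D_\delta$. The function $h=\int_0^\infty e^{-k\sigma}f(\lambda_\sigma)\,d\sigma$ has bounded derivatives of each order and solves $kh+\lambda^2h'=f$. Differentiating this equation $j$ times and integrating along the flow gives
\[
h^{(j)}(\lambda)=\int_0^\infty e^{-k\sigma}(1+\sigma\lambda)^{-2j}\big[f^{(j)}-j(j-1)h^{(j-1)}\big](\lambda_\sigma)\,d\sigma .
\]
Since $|1+\sigma\lambda|\ge1$, we get $k\sup|h^{(j)}|\le\sup|f^{(j)}|+j^2\sup|h^{(j-1)}|$. Summation gives $(k-\delta)\|h\|_\delta\le\|f\|_\delta$. As $\|\lambda\|_\delta=2\delta$, the claim follows by perturbation for small $\delta$.

\emph{Step 2. The recursion.} A subscript $k$ denotes the coefficient of $X^k$. Thus $S_0=\det D^2\phi^*$, and $S_k$ depends only on $W_0,\dots,W_{k-1}$. In cases A, B, C, D respectively, take
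\[
P_0=c-\frac{NS_0}\gamma Y,\qquad\frac{\beta NS_0}\gamma+cY,\qquad\frac{\beta NS_0}\gamma,\qquad NS_0+c\lambda .
\]
This solves the equation for $P$ at order $0$. For small $R$ and $\delta$, $P_0$ is close in $\cA$ to a positive constant. Then determine $W_0,P_1,W_1,\dots$ in turn from $\Theta_{k+1}W_k=\beta(P^{-1/N})_k$ and the equation for $P$, using Step 1. In case C the function $S_\gamma$ does not contain $L$, and at the exceptional order we take
\[P_\gamma=c-\beta NS_\gamma L .\]

\emph{Step 3. Convergence.} We use the Nagumo norms
\[|f|_j=\sup_{\Pi_R}\,(R-\max_i|z_i|)^j\|f(z)\|_{\cA}.\]
They satisfy $|fg|_{i+j}\le|f|_i|g|_j$ and, by Cauchy's estimate, $|\partial_{z_l}f|_{j+1}\le e(j+1)|f|_j$. For $0<\xi\le1$, the seminorms
\[[f]_{i,m}=\sum_{k\le m}(k+1)^i|f_k|_{2k}\,\xi^k\]
are submultiplicative. Suppose that $[P-P_0]_{1,m}\le\eps_1$ for a small fixed $\eps_1$, which is true for $m=0$. The binomial series gives $[P^{-1/N}]_{1,m}\le C$. We obtain successively
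\[
[W]_{2,m}\le C,\quad[XD_z^2W]_{0,m+1}\le C\xi,\quad[S-S_0]_{0,m+1}\le C\xi,\quad[P-P_0]_{1,m+1}\le C\xi,
\]
with $C$ independent of $m$ and $\xi$. If $C\xi\le\eps_1$, these bounds hold for all $m$ by induction. So the series converge in $\cA$ for $z\in\Pi_{R/2}$ and $|X|<\xi R^2/4$. In case C we have $X^kL^j=X^{k-j\gamma}Y^j$, so they are convergent power series in $(X,Y)$. This proves (a), and (b) follows from the formula for $P_0$.

\emph{Step 4. Proof of (c).} In cases A and D it follows from $P=P_0+O(X)$. In case B, setting $Y=0$ commutes with the recursion. Hence $P(z,X,0)$ is independent of $c$, and $P^c-P^{\tilde c}=Y(c-\tilde c+O(X))$. In case C, the functions $P_0,\dots,P_{\gamma-1}$ and $S_\gamma$ are independent of $c$, and the terms with $k>\gamma$ add up to $o(X^\gamma)$.
\end{proof}

\begin{lemma}\label{ident}
There is $c$ such that $(w,\psi)=(w^c,\psi^c)$ near the origin.
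\end{lemma}
\begin{proof}
For any admissible $c$, both pairs satisfy \eqref{class} on some $\Pi_R\times(0,T]$. Let $\bar\psi=\psi-\psi^c$, and let $\|\cdot\|_r$ be the supremum over $\Pi_r$. Subtracting the two systems and using Cauchy's estimate, we obtain
\begin{equation}\label{diff}
\|\bar\psi_t(t)\|_{r-\eps}\le C\eps^{-2}t^q\int_0^t\frac{\|\bar\psi(\tau)\|_r}{\Psi(\tau)}\,d\tau,\qquad0<\eps<r\le R .
\end{equation}
If $q\ge-1$, this and $|\bar\psi|\le\Psi$ show that $\bar\psi_t$ is bounded on a smaller polydisc. If $q<-1$, a bound $\bar\psi=O(t^\kappa)$ with $q+1\le\kappa\le0$ gives $\bar\psi_t=O(t^\kappa)$ on a smaller polydisc, and hence $\bar\psi=O(t^{\min(\kappa+1/2,0)})$. Starting from $\kappa=q+1$, finitely many steps again show that $\bar\psi_t$ is bounded.

So $\bar\psi$ has a uniform holomorphic limit as $t\to0$. It is real for real $z$, and in case A it vanishes at $z=0$. Add this limit to $c$. By Lemma \ref{series}(c) we may now assume that $\bar\psi\to0$ uniformly as $t\to0$.

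Since $\Psi$ is decreasing and $t^{q+1}\le C\Psi$, iteration of \eqref{diff} gives
\[\|\bar\psi(t)\|_{R-k\eps}\le M(Ct/\eps^2)^k(k!)^{-2}.\]
With $\eps=R/(2k)$ the right side is at most $M(4e^2Ct/R^2)^k$. For small $t$ this tends to $0$ as $k\to\infty$. Thus $\psi=\psi^c$, and then $w=w^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Every $x\in\Omega$ near $0$ is of the form $x=(D_zw,\ z\cdot D_zw-w)$ with $z$ small and $t=-u(x)$. Denote the right side by $\Xi$. By Lemmas \ref{series} and \ref{ident}, $\Xi$ is a function of $z$, $X$ and $Y$ (or $\lambda$) of the same class as $W$. At $X=0$ it depends only on $z$ and parametrizes $\partial\Omega$. At the origin $\partial_X\Xi_n=W(0)>0$, so $D_{(z,X)}\Xi$ is invertible there. Moreover
\[d\circ\Xi=XE,\]
where $E$ is again of the same class and $E(0)=d_{x_n}(0)W(0)>0$.

\emph{Parts (i) and (ii).} Put $\tilde Y=YE^\gamma$ in cases A and B, and $\tilde Y=E^\gamma(Y+X^\gamma\log E)$ in case C. Along the solution, $\tilde Y$ equals $d^\gamma$ and $d^\gamma\log d$ respectively. The map $(z,X,Y)\mapsto(\Xi,\tilde Y)$ has invertible differential at $0$. So $F=E^{-\beta}$ is an analytic function of $(x,\tilde Y)$, and $-u=X^\beta=d^\beta F$.

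\emph{Part (iii).} Here $X=\lambda^{1/N}e^{-1/\lambda}$. Put $\nu=1/\lambda-1/\mu$, so that $-u=d\,\mu^{-1/N}e^{-\nu}$. The relations $x=\Xi$ and $d=XE$ become
\begin{equation}\label{imp}
x=\Xi\Big(z,X,\frac\mu{1+\nu\mu}\Big),\qquad\nu+\frac{\log(1+\nu\mu)}N=\log E\Big(z,X,\frac\mu{1+\nu\mu}\Big).
\end{equation}
The two terms on the left of the second equation have the same sign. Hence $\nu$ is bounded, and $\nu\to\nu_0=\log E(0)$ as $x\to0$.

By \eqref{shrink} we may assume that $\log E$ takes values in $\cG_\delta$. For complex $\nu$ with $|\nu-\nu_0|\le1$ and small $\delta'$, the map $m(\mu)=\mu/(1+\nu\mu)$ sends $\mathbb D_{\delta'}$ into $\mathbb D_\delta$, and $|m^{(j)}|\le C^jj!$. Fa\`a di Bruno's formula gives $|(f\circ m)^{(j)}|\le\|f\|_\delta(2C/\delta)^j(j!)^2$. By Cauchy's estimates, \eqref{imp} therefore has the form
\[H(\zeta,\mu)=(x,0),\qquad\zeta=(z,X,\nu-\nu_0),\]
where $H$ is a convergent power series in $\zeta$ with coefficients in $\cG_{\delta'}^{n+1}$. We have $H(0,0)=0$, and $D_\zeta H(0,0)$ is invertible. By \eqref{shrink}, for small $\delta''$ and small complex $x$, the map
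\[\zeta\mapsto\zeta-D_\zeta H(0,0)^{-1}\big(H(\zeta,\cdot)-(x,0)\big)\]
is a contraction of a small ball in $\cG_{\delta''}^{n+1}$. Its fixed point is holomorphic in $x$, and for each $\mu$ it is the only small solution of \eqref{imp}. So $F=e^{-\nu}$ has the stated regularity.

At $x=0$ the fixed point has $z=X=0$. If the Taylor series of $F(0,\cdot)$ converged, then by \eqref{imp} so would that of $E(0,0,\lambda)=d_{x_n}(0)W_0(0,\lambda)$. Put $c_0=c(0)/N$. Integrating $\Theta(XW_0)=XP_0^{-1/N}$ in $t$ gives
\[W_0(0,\lambda)=N^{-1/N}\int_0^\infty e^{-\sigma}\big(1+(\sigma+c_0)\lambda\big)^{-1/N}d\sigma .\]
Its $k$-th Taylor coefficient is $N^{-1/N}\binom{-1/N}{k}k!\sum_{j\le k}c_0^j/j!$. The sum tends to $e^{c_0}$, and $|\binom{-1/N}k|\asymp k^{1/N-1}$. Hence the series diverges for every $\lambda\ne0$.
\end{proof}

\begin{remark}
The logarithm in (ii) does occur for each $\gamma\in\{1,\dots,n\}$. For $\phi^*=\frac12|z|^2+\eps|z|^{2\gamma+2}$, the recursion gives $S_k=\eps c_k\Delta^{k+1}|z|^{2\gamma+2}+O(\eps^2)$ for $1\le k\le\gamma$, with $c_k\ne0$. So $S_\gamma(0)\ne0$ for small $\eps\ne0$. It follows that $\partial_YW(0)\ne0$, and hence $\partial_{\tilde Y}F(0,0)\neq0$.
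\end{remark}

\section{The role of the curvature condition}
We begin with $q\in\Z^+$. Suppose that $u$ is analytic near $x_0=0$, that $e_n$ is the inner normal there, and that $\partial\Omega$ contains no segment near $0$. By convexity $Du(0)\ne0$. So $V=v-v_t(0)t$ is analytic near $0$. It is convex and nonnegative for $t\ge0$, and $\det D^2V=t^qg$ with $g$ analytic and $g(0)>0$.

We extract a weighted homogeneous principal part, following Schulz \cite{Sc}. By convexity the sets $\{e:\phi(\tau e)=O(|\tau|^j)\}$ are linear subspaces of $\R^{n-1}$, and they decrease to $\{0\}$. Choose a basis adapted to this flag, and let $k_1,\dots,k_{n-1}\ge2$ be the orders of vanishing of $\phi$ along the axes. The sets $\{\xi:V(\tau\xi,\tau)=O(|\tau|^j)\}$ are algebraic and decreasing. Their intersection is empty because $D^2V>0$ for $t>0$, so one of them is empty. Thus some $\xi$ has maximal order of vanishing $k_n\ge2$. After a shear we may assume $\xi=0$.

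\begin{lemma}\label{weights}
In this situation,
\begin{equation}\label{wt}
\frac{q+2}{k_n}=1+\sum_{i<n}\Big(1-\frac2{k_i}\Big).
\end{equation}
If $q$ is even, then $k_1=\dots=k_{n-1}=2$, that is, $K(0)>0$.
\end{lemma}
\begin{proof}
By convexity, $V_h=h^{-1}V(h^{1/k_1}y_1,\dots,h^{1/k_n}t)$ stays locally bounded on $\{t\ge0\}$ as $h\to0$. So the Taylor series of $V$ has no monomial of weight less than $1$. Hence $V_h$ converges smoothly to a weighted homogeneous polynomial $V_0$, convex and nonnegative on $\{t\ge0\}$.

The zero set of $V_0$ in $\{t\ge0\}$ is convex, so $V_0$ vanishes on its linear span. This span is invariant under the weighted dilations. If it were nonzero, it would contain a vector $e\ne0$ all of whose nonzero coordinates have the same $k_i=k$. Then $V(\tau e)=o(|\tau|^k)$, contrary to the choice of the basis or of $k_n$. Thus $V_0>0$ on $\{t\ge0\}\setminus\{0\}$, and it grows superlinearly there.

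It follows that the gradient images of $V_0$ and of $V_0(\cdot,0)$ have interior points. So $\det D^2V_0\not\equiv0$, and $D_y^2V_0(y^0,0)>0$ for some $y^0$. On the other hand,
\[\det D^2V_h=h^{q/k_n-\sum_{i\le n}(1-2/k_i)}\,t^q\,(g(0)+o(1)).\]
This forces \eqref{wt} and $\det D^2V_0=g(0)t^q$.

Let $q$ be even. Then $D^2V_0$ is nondegenerate on $\{t<0\}$ and positive definite at the points of this set near $(y^0,0)$. So $D^2V_0>0$ for all $t\neq0$, and $V_0$ is convex and nonnegative on $\R^n$. In particular $k_n$ is even. Also $\partial_{y_i}^2V_0(0,t)$ is a monomial of degree $k_n-2k_n/k_i$ that is positive at $t=\pm1$. Hence $2k_n/k_i$ is an even integer. Therefore $k_i\le k_n$ for all $i$, and $\deg V_0\le k_n$.

Suppose that $k_i>2$ for some $i<n$. Then \eqref{wt} gives $\deg V_0<q+2$. The partial Legendre transform $V^*$ of $V_0$ near $(y^0,0)$ is analytic and satisfies $V^*_{tt}=-g(0)t^q\det D_z^2V^*$. For fixed $z$, both $y=D_zV^*$ and $V_0(y,t)=z\cdot D_zV^*-V^*$ are therefore affine in $t$ up to $O(t^{q+2})$. So on some straight line $V_0$ is affine up to $O(t^{q+2})$, and by the degree bound it is affine on that line. Being nonnegative, it is constant there. This contradicts its growth on $\{t\ge0\}$.
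\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Even $q>0$ is covered by Lemma \ref{weights}. If $q=0$, then $D^2u(x_0)>0$, so $K(x_0)>0$. In the other cases we compute on the inner normal at $x_0$, in principal coordinates. There $Dd=e_n$, and $D^2d$ is diagonal with tangential entries $-\kappa_i/(1-\kappa_id)$.

Let $q\le-1$ and suppose $\kappa_1=0$. The form of $u$ gives $u_{11}\le C|u|$, $u_{ii}\le C|u|/d$ for $i<n$, and $u_{nn}\le C|u|/d^2$. Hadamard's inequality gives $|u|^{n-q}\ge cd^n$. This contradicts $|u|^{n-q}=O(d^{n+1}|\log d|)$.

Let $q>-1$ be a non-integer, and put $u^0=-dF(x,0)$. With $F,F_Y$ evaluated at $(x_0,0)$,
\[\det D^2u=\det D^2u^0-(q+1)(q+2)F_YF^{n-1}K(x_0)\,d^q+o(d^q).\]
The left side is $(\Lambda F^q+o(1))d^q$. So $d^{-q}\det D^2u^0$ has a finite limit. This limit is $0$, since $\det D^2u^0$ is analytic in $d$. Hence
\begin{equation}\label{coef}
-(q+1)(q+2)F_YF^{n-1}K(x_0)=\Lambda F^q>0,
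\end{equation}
and $K(x_0)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Sufficiency follows from Theorem \ref{T1}. Conversely, let $u\in C^\omega(\bar\Omega)$. Since $Du\ne0$ on $\partial\Omega$, the boundary is a compact analytic hypersurface and so contains no segment. The function $\det D^2u\asymp d^q$ is analytic, so $q$ is a nonnegative integer. Now apply Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) The tangential orders at $-e_n$ are $k,2,\dots,2$. If $u$ were analytic there, \eqref{wt} would give $(q+2)k/2=k_n(k-1)$. Then $k-1$ would divide $q+2$, which is impossible.

(b) Let $\Lambda=1$, and let $u_0=U(|x|)$ be the solution in the unit disc. It is unique by \cite{Ts}, hence radial. Since $U'U''=-rU$ and $b=U'(1)>0$, the even function $U$ is analytic on a neighborhood of $[-1,1]$. For small $\eps\ge0$, let $u_\eps$ be the Cauchy--Kovalevskaya solution of $\det D^2u=-u$ near the origin with
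\[u_\eps(x_1,0)=g_\eps(x_1):=U(x_1)+\eps(1-x_1^2)^2,\qquad\partial_2u_\eps(x_1,0)=0 .\]
It is even in each variable. We continue it up to its zero set, using Lewy's complex characteristics \cite{Lw} away from $(\pm1,0)$ and a uniformization in the manner of Leray \cite{Lr} at these two points.

Write $p=Du_\eps$, $t=-u_\eps$ and $\xi^\perp=(-\xi_2,\xi_1)$. A symmetric $2\times2$ matrix $H$ satisfies $H(H\xi)^\perp=(\det H)\xi^\perp$. So for a map $x(\tau,\sigma)$ and a scalar factor $m$, the first of the equations
\begin{equation}\label{par}
x_\sigma=m\,p_\tau^\perp,\qquad p_\sigma=m\,t\,x_\tau^\perp,\qquad t_\sigma=-p\cdot x_\sigma
\end{equation}
implies the other two.

\emph{Step 1. The radial solution in the complex domain.} For $\eps=0$ define $\varrho\in[0,1)$ by $\log\varrho=-\int_r^1\sqrt t\,dr/U'$. The functions $f_1=r$ and $f_2=U'/\sqrt t$ are odd and analytic in $\varrho\in(-1,1)$, and $f_3=1/\sqrt t$ is even and analytic. They satisfy
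\[\varrho f_1'=f_2,\qquad\varrho f_2'=f_1+\tfrac12f_2^3f_3,\qquad\varrho f_3'=\tfrac12f_2^2f_3^2 .\]
By induction, all their Taylor coefficients of the appropriate parity are positive. By Pringsheim's theorem the series converge for $|\varrho|<1$.

If $|\omega|=1$ and $\omega\ne\pm1$, then $|f_i(\omega/2)|<f_i(\kappa/2)$ for some $\kappa<1$ and all $i$. The right sides of the system have nonnegative coefficients, so comparison along the ray gives $|f_i(\omega\varrho)|\le f_i(\kappa\varrho)$ for $\frac12\le\varrho<1$. Hence the $f_i$ continue holomorphically through $\omega$. By the third equation $f_3$ has no zeros. Thus $r/\varrho$, $U'/\varrho$ and $t^{\pm1/2}$ are holomorphic functions of $\varrho^2$ on an open set $\mathcal O$ containing the closed unit disc minus the point $1$.

\emph{Step 2. Continuation away from $(\pm1,0)$.} Solve \eqref{par} near the origin with $m=t^{-1/2}$ and $x(\tau,0)=(f_1(\tau),0)$. Put $\zeta=\tau+i\sigma$, $\zeta^*=\tau-i\sigma$ and $\mathbf U_\eps=(x,p,t)$. For $\eps=0$ we get $x=f_1(|\zeta|)\zeta/|\zeta|$, because the first two equations are conformally invariant and hold in the coordinates $(\log\varrho,\theta)$. So $\mathbf U_0$ is holomorphic on $\{\zeta\zeta^*\in\mathcal O\}$.

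Cross differentiation gives
\[\operatorname{div}(t^{1/2}\nabla x)=\operatorname{div}(t^{-1/2}\nabla p)=0,\qquad\Delta t=-\operatorname{div}(p\cdot\nabla x).\]
This is a system $\mathbf U_{\zeta\zeta^*}=\mathbf F(\mathbf U,\mathbf U_\zeta,\mathbf U_{\zeta^*})$ with $\mathbf F$ holomorphic for $t\ne0$. The Cauchy data on $\zeta=\zeta^*$ are explicit. On compact subsets of $\{\zeta^2\in\mathcal O\}$ they are holomorphic and within $O(\eps)$ of those of $\mathbf U_0$.

Let $\mathcal V(\mathcal O)$ be the open set of pairs $(\zeta,\zeta^*)$ such that the endpoints of every subsegment of $[\zeta,\zeta^*]$, including single points, have their product in $\mathcal O$. Integration from the diagonal along $[\zeta,\zeta^*]$ turns the system into Volterra equations for $(\mathbf U,\mathbf U_\zeta,\mathbf U_{\zeta^*})$. For $\mathcal O'\Subset\mathcal O$ and small $\eps$, the Picard iterates starting from $\mathbf U_0$ converge on $\mathcal V(\mathcal O')$, since their successive differences are at most $C\eps(C|\zeta-\zeta^*|)^j/j!$. This continues $\mathbf U_\eps$ holomorphically, with $\mathbf U_\eps=\mathbf U_0+O(\eps)$.

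The set $\mathcal V(\mathcal O)$ contains $(\varrho e^{i\theta},\varrho e^{-i\theta})$ for $0\le\varrho<1$ and real $\theta$. It also does so for $\theta$ in a complex neighborhood of any real $\theta_0\notin\pi\Z$, and this neighborhood is independent of $\varrho$. Indeed, the products in question are
\[\varrho^2\big(1-s_1(1-e^{-2i\theta})\big)\big(1-s_2(1-e^{2i\theta})\big),\qquad s_1,s_2\ge0,\quad s_1+s_2\le1 .\]
For small $s_1+s_2$ they have modulus at most $\varrho^2$. Otherwise they stay near a compact subset of the closed disc that does not contain $1$.

So $u_\eps$ continues to any compact subset of the open disc when $\eps$ is small. Its Cauchy data on the image of the circle $|\zeta|=\varrho$ converge to those of $u_0$ on a complex disc of angles about $\theta_0$ whose radius is independent of $\varrho$. The circles $|x|=r$ are uniformly noncharacteristic for $u_0$ near $r=1$, because $U'(1)>0$. The Cauchy--Kovalevskaya theorem therefore continues $u_\eps$ by a distance independent of $\varrho$. Choose $\varrho$ close to $1$, and then $\eps$ small. We conclude that $u_\eps$ continues to a fixed neighborhood of any compact subset of $\bar B_1\setminus\{(\pm1,0)\}$, and converges there smoothly to $u_0$.

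\emph{Step 3. The point $(1,0)$.} Take $m=1$ and regard \eqref{par} as a Cauchy--Kovalevskaya system for $(x,p,t)$, with data
\[x=(\tau,0),\qquad p=(g_\eps'(\tau),0),\qquad t=-g_\eps(\tau)\qquad\text{on }\sigma=0 .\]
The solution is analytic in $(\tau,\sigma,\eps)$ near $(1,0,0)$. Near a fixed point $(\tau,0)$ with $\tau<1$ it parametrizes $(x,Du_\eps,-u_\eps)$, by uniqueness. So $dt=-p\cdot dx$ holds identically.

The Jacobian $j=\det(x_\tau,x_\sigma)=x_\tau\cdot p_\tau$ and the function $t$ are even in $\sigma$. On $\sigma=0$ we have $j=g_\eps''(\tau)$. At $\tau=1$, $\eps=0$, the values $U''(1)=0$ and $U'''(1)=-1$ give
\[t=-\tfrac12b^2\sigma^2+O(\sigma^4),\qquad j=\tfrac12b\sigma^2+O(\sigma^4).\]
Since $t_\tau\ne0$, we may use $(t,\sigma)$ as coordinates. Then
\[j=t/b+b\sigma^2+8\eps+O\big((|t|+\sigma^2+\eps)^2\big).\]
For $t\ge0$ and $\eps>0$ it follows that $\partial_\sigma x_2|_t=-p_1j/t_\tau\ge c(\sigma^2+\eps)$. Hence $x_1$ is an analytic function of $(t,x_2)$ on a closed rectangle $[0,\delta]\times[-\delta,\delta]$ independent of $\eps$, with $\partial_tx_1=-1/p_1\ne0$. Solving for $t$ continues $u_\eps$ analytically up to and including its zero set in a fixed neighborhood of $(1,0)$. This agrees with the continuation from Step 2 near the axis, and hence on a connected half annulus around $(1,0)$. The point $(-1,0)$ is treated by symmetry.

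For small $\eps>0$ we obtain an analytic Jordan domain $\Omega$ and $u_\eps\in C^\omega(\bar\Omega)$ that vanishes on $\partial\Omega$ and satisfies $\det D^2u_\eps=-u_\eps>0$ in $\Omega$. Since $D^2u_\eps(0)>0$, the Hessian is positive definite throughout $\Omega$. So $\partial\Omega$ has nonnegative curvature, and both $\Omega$ and $u_\eps$ are convex. At $(\pm1,0)$ we have $\partial_{11}u_\eps=8\eps$, $\partial_{12}u_\eps=0$ and $\det D^2u_\eps=0$. Therefore $\partial_{22}u_\eps=0$, and the curvature vanishes at these points.
\end{proof}

\end{document}
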